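\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{{\mathsf T}}
\newcommand{\HH}{{\mathsf H}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\R}{{\mathsf R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\sl Proof}\quad}
\newcommand{\epf}{\ $\Box$\bigskip}

\begin{document}

\title{Exact Reduction of Potts Model Partition Functions for Cylindrical Strips of the Triangular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every width $L$, which transfer-matrix eigenvalues occur in the Potts partition function $Z(G,q,v)$ of cylindrical strips of the triangular lattice, both on the chromatic line $v=-1$ and on the critical curve $q=v^3+3v^2$. The known structural formulas bound the number of terms by quantities of order $3^LL^{-5/2}$ and $4^LL^{-5/2}$, respectively. We prove that the characteristic polynomial of the transfer matrix factorizes as $Q_1^2Q_2$, and that the eigenvalues which occur are exactly the roots of $Q_2$. On the chromatic line the degree of $Q_2$ is an explicit combination of trinomial coefficients, of order $3^{L/2}L^{-1/2}$. On the critical curve it is $\binom{L}{\lfloor L/2\rfloor}$. For $v=-1$ this proves the factorization conjectured by Jacobsen, Salas and Sokal. For generic anisotropic critical couplings we also show that the $\binom{L}{\lfloor L/2\rfloor}$ terms are distinct.
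\end{abstract}

\section{Introduction}

Lattice strips are among the few systems for which the Potts model can be solved at arbitrary $q$. The partition function is a finite sum of exponentials in the length of the strip, and these terms control both the free energy and the accumulation sets of the zeros. In this paper we prove structural theorems which identify the terms for cylindrical strips of the triangular lattice, of any width, on the two curves where the model is known to be solvable.

For a graph $G=(V,E)$ the partition function is
\begin{equation}
Z(G,q,v)=\sum_{\sigma}\prod_{ij\in E}\bigl[1+v\,\delta(\sigma_i,\sigma_j)\bigr]
=\sum_{E'\subseteq E}q^{k(E')}v^{|E'|},
\end{equation}
where $\sigma_i\in\{1,\dots,q\}$ and $k(E')$ is the number of components of $(V,E')$. The second form defines $Z$ for complex $q$. Let $G_m$ be the triangular-lattice strip with $m$ rows of $L\ge3$ vertices, periodic in the transverse direction and free at its two ends. Then
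\begin{equation}\label{form}
Z(G_m,q,v)=\sum_j c_j\lambda_j^{m-1}.
\end{equation}
We consider two cases. The \emph{chromatic case} is $v=-1$, with parameter $q$; here $Z$ is the chromatic polynomial. The \emph{critical case} is $q=v^3+3v^2$, with parameter $v$.

Chang, Jacobsen, Salas and Shrock \cite{cjss} bounded the number of terms in (\ref{form}) by counting non-crossing partitions modulo rotations and reflections. They proved formulas for these counts for general $v$ and conjectured the analogous formulas for $v=-1$. In computations for $v=-1$ and $L\le12$, Jacobsen, Salas and Sokal \cite{jss} noticed that from $L=8$ onward the characteristic polynomial has a squared factor whose roots do not contribute to $Z$. They conjectured that this persists for all widths. A factorization attributed to integrability has also been observed for hard hexagons \cite{assis}.

Theorem~\ref{main} proves the factorization for all $L$ in both cases, and shows that every remaining eigenvalue does contribute. The exponential growth rate of the bound on the number of terms drops from $3$ to $\sqrt3$ in the chromatic case, and from $4$ to $2$ in the critical case. For $L=20$ the bounds $338094$ and $164200028$ become $6046$ and $184756$. We do not prove that the remaining eigenvalues are pairwise distinct for isotropic couplings, and we make no claim for isotropic couplings off the two curves.

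Several ingredients come from earlier work. The solvability of the critical curve is due to Baxter, Temperley and Ashley \cite{bta}, and that of the chromatic line to Baxter \cite{baxter}. The chromatic line is related to the Izergin--Korepin model \cite{vjs}, and at $q=4$ to the $SU(3)$ chain \cite{resh}. The principle that an integrable boundary state overlaps only with parity-invariant eigenstates is explained in \cite{ppv}, and it was applied to six-vertex cylinders in \cite{bajnok}. Such overlaps have been expressed as ratios of Gaudin determinants in the Bethe roots \cite{brock,dlkm,gombor}.

We show that the free end of the coloring problem is such a boundary state for every $q$. We then count the surviving eigenstates exactly and prove that none of their overlaps vanishes. For the last two steps we use the Wronskian description of spin chains due to Mukhin, Tarasov and Varchenko \cite{mtv,mtv2}, so that no assumption on the completeness or regularity of Bethe roots is needed.

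\section{General Results for Cylindrical Strips}

For a partition ${\cal P}$ of the vertices of one row, let $\delta_{\cal P}(\sigma)$ be $1$ if $\sigma$ is constant on each block, and $0$ otherwise. Let $\U$ be the space with basis $\delta_{\cal P}$, where ${\cal P}$ is non-crossing. In the chromatic case we restrict $\sigma$ to proper colorings of the row, so that only non-nearest-neighbor partitions remain. The dimension of $\U$ is the Riordan number $r_L$ in the chromatic case and the Catalan number $C_L$ in the critical case \cite{ss}.

Let $\HH$ be multiplication by $\prod_i[1+v\delta(\sigma_i,\sigma_{i+1})]$, and put
\begin{equation}
(\D(a,b)f)(\tau)=\sum_\sigma\prod_{i=1}^L[1+a\delta(\tau_i,\sigma_i)][1+b\delta(\tau_i,\sigma_{i+1})]\,f(\sigma).
\end{equation}
With $\T=\D(v,v)\HH$, the form $(f,g)=\sum_\sigma \overline{f}\,\HH g$, and the constant function $\one$, we have
\begin{equation}
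Z(G_m,q,v)=(\one,\T^{m-1}\one).
\end{equation}

A \emph{positive point} will mean an integer $q\ge4$, with $v=-1$ in the chromatic case and $v>0$ in the critical case. At such points the non-crossing $\delta_{\cal P}$ are linearly independent functions \cite{tutte}. For $v=-1$ the non-nearest-neighbor ones stay independent on proper colorings, because $\HH\delta_{\cal P}-\delta_{\cal P}$ involves only partitions that join two neighbors. Hence the form is positive definite on $\U$. All our matrices are rational in the parameter, so it suffices to prove identities at infinitely many positive points.

Let $\U_0\subset\U$ be the translation-invariant subspace. From now on $\T$ acts on $\U_0$. Let $\R$ be a reflection of the row, let $\U_\pm$ be its eigenspaces in $\U_0$, and put
\begin{equation}
\nu_L=\dim\U_+-\dim\U_- .
\end{equation}
Reversing all diagonals in a layer amounts to translating the new row. Thus $\T=\R\T\R=\T^*$, and (\ref{form}) has at most $\dim\U_+$ terms. This is the bound of \cite{cjss}. We write $t_{k,j}$ for the coefficient of $x^j$ in $(x+1+x^{-1})^k$.

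\begin{theorem}\label{main}
For every $L\ge3$, in both the chromatic and the critical case,
\begin{equation}\label{fact}
\det(\lambda-\T)=Q_1(\lambda)^2\,Q_2(\lambda),\qquad Q_1(\lambda)=\det(\lambda-\T|_{\U_-}),
\end{equation}
where $Q_2$ is monic of degree $\nu_L$ and its coefficients are integer polynomials in the parameter. The eigenvalues that occur in (\ref{form}) are exactly the roots of $Q_2$. More precisely, over the field of rational functions of the parameter, the characteristic polynomial of the minimal recurrence for $Z(G_m,q,v)$ is the square-free part of $Q_2$. Moreover,
\begin{equation}\label{nu}
\nu_L=\begin{cases}
\frac12(t_{k,0}+t_{k-1,0}) & \text{in the chromatic case with } L=2k,\\[1mm]
t_{k,1} & \text{in the chromatic case with } L=2k+1,\\[1mm]
\binom{L}{\lfloor L/2\rfloor} & \text{in the critical case.}
\end{cases}
\end{equation}
\end{theorem}

The recurrence is a polynomial identity, so it holds at every complex value of the parameter. Table~\ref{tab} compares $\nu_L$ with the earlier counts.

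\bigskip

\pf In Sections \ref{secchrom} and \ref{seccrit} we embed $\T$ in a family $\T(s)$, rational in $s$ and in the parameter. Let $\A$ be the algebra generated on $\U_0$ by all $\T(s)$ and $\R\T(s)\R$. We shall establish three properties.
\begin{itemize}
\item[(P1)] $\A$ is commutative. For real $s$, $\T(s)^*=\R\T(s)\R$ and $\T(s)\one=\T(s)^*\one$.
\item[(P2)] At the positive point $q=4$ there is a vector $\varphi\in\U_+$ with $\A\varphi=\U_0$.
\item[(P3)] At that point $\one$ has a nonzero component along each joint eigenvector of $\A$ that is fixed by $\R$.
\end{itemize}
Property (P1) is proved in Sections \ref{secchrom} and \ref{seccrit}, (P2) and (\ref{nu}) in Section~\ref{secfour}, and (P3) in Section~\ref{secamp}.

At a positive point the $\T(s)$ with real $s$ are commuting normal operators. Label their joint eigenspaces by the eigenvalue $\chi(s)$. Then $\R$ exchanges the eigenspaces of $\chi$ and $\bar\chi$.

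Suppose that $\A\varphi=\U_0$ at this point. Each eigenspace is then spanned by the projection $\varphi_\chi$ of $\varphi$, and $\R\varphi_\chi=\varphi_{\bar\chi}$. Taking the trace of $\R$ shows that exactly $\nu_L$ of the $\chi$ are real. The vectors $\varphi_\chi-\varphi_{\bar\chi}$, one for each non-real pair, form a basis of $\U_-$. Since $\T$ commutes with $\R$, it has the same eigenvalue $\lambda_\chi$ on $\varphi_\chi$ and $\varphi_{\bar\chi}$. This gives (\ref{fact}) with $Q_2=\prod_{\chi\ \rm real}(\lambda-\lambda_\chi)$. By (P1) the projection $\one_\chi$ vanishes unless $\chi$ is real, so
\begin{equation}\label{spec}
Z(G_m,q,v)=\sum_{\chi\ \rm real}\|\one_\chi\|^2\,\lambda_\chi^{m-1}.
\end{equation}
The number of nonzero projections $\one_\chi$ is $\dim\A\one$.

The conditions $\A\varphi=\U_0$ and $\dim\A\one\ge\nu_L$ hold at $q=4$, by (P2) and (P3). Each is witnessed by a nonzero minor that is rational in the parameter. Hence both hold at all but finitely many positive points, and (\ref{fact}) holds identically. Division by the monic polynomial $Q_1^2$ preserves integrality.

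At these points all the coefficients in (\ref{spec}) are positive. A polynomial therefore gives a recurrence for $Z$ if and only if it vanishes at every root of $Q_2$, that is, if and only if $Q_2$ divides its $\nu_L$-th power. Both conditions are polynomial identities in the parameter, so they are also equivalent over the field of rational functions.
\epf

We call a triple of couplings $(a,b,v)$ \emph{critical} if
\begin{equation}\label{surface}
abv+ab+av+bv=q .
\end{equation}

\begin{corollary}\label{aniso}
Give the three edge directions of $G_m$ the couplings $a,b,v$. At a generic point of (\ref{surface}), the partition function is a sum of exactly $\binom{L}{\lfloor L/2\rfloor}$ terms $c_j\lambda_j^{m-1}$, with nonzero $c_j$ and distinct $\lambda_j$.
\end{corollary}

\pf The transfer matrix is the operator $\T(s)$ of Section~\ref{seccrit}, where (P1) is proved with $q$ and $v$ independent. The preceding argument therefore gives (\ref{spec}), with positive coefficients and with $\chi(s)$ in place of $\lambda_\chi$, on a Zariski-dense set of pairs $(q,v)$. The $\chi$ are distinct rational functions, so their values are distinct for all but finitely many $s$.
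\epf

\section{Commuting Transfer Matrices on the Chromatic Line}\label{secchrom}

Regard a layer as a row of square faces, with different colors at the two ends of every side. Let $\T[\beta,\gamma]$ be the transfer matrix in which the $i$-th face has weight
\begin{equation}\label{face}
1+\beta\,\delta(\sigma_i,\tau_{i+1})+\gamma\,\delta(\sigma_{i+1},\tau_i).
\end{equation}
Every term in the expansion of the product is planar, so this operator preserves $\U$. Taking the adjoint exchanges $\beta$ and $\gamma$, and so does conjugation by $\R$. We put $\T(s)=\T[\beta,s]$, where $(\beta,s)$ lies on the conic
\begin{equation}\label{conic}
1+\beta+\gamma+(q-3)\beta\gamma=0 .
\end{equation}
Thus $\T(0)=\T[-1,0]=\T$. The next two lemmas prove (P1). The first is the known integrability of the model, which we verify in the form required here.

\begin{lemma}
The operators $\T[\beta,\gamma]$ on the conic (\ref{conic}) commute.
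\end{lemma}

\pf We may take $q\ge5$. Write $q-2=\omega+\omega^{-1}$ and $\zeta(x)=(x+\omega)/(x+\omega^{-1})$. The conic becomes $\zeta(\beta)\zeta(\gamma)=-\omega^3$. Choose two generic points $(\beta_1,\gamma_1)$, $(\beta_2,\gamma_2)$ on it, and define a third by $\zeta(\gamma_1)\zeta(\gamma_2)\zeta(\gamma_3)=-\omega^3$. For $\{i,j,l\}=\{1,2,3\}$ it follows that
\[
\zeta(\beta_1)\zeta(\beta_2)\zeta(\beta_3)=\omega^6,\qquad
\zeta(\beta_i)=\zeta(\gamma_j)\zeta(\gamma_l),\qquad
\zeta(\beta_j)\zeta(\beta_l)=-\omega^3\zeta(\gamma_i).
\]
Let $e_1,e_2,e_3$ and $f_1,f_2,f_3$ be the elementary symmetric functions of the $\beta_i$ and of the $\gamma_i$. After clearing denominators, these four relations read
\begin{gather}
(q-3)(f_3+1)+f_2+f_1=0,\label{y1}\\
(q-3)(q-1)e_3+(q-2)e_2+e_1=0,\label{y2}\\
\gamma_j\gamma_l-1-\beta_i(q-2+\gamma_j+\gamma_l)=0,\label{y3}\\
(q-3)\gamma_i\beta_j\beta_l+(\gamma_i+q-3)(\beta_j+\beta_l)+(q^2-5q+5)\beta_j\beta_l+\gamma_i+1=0.\label{y4}
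\end{gather}

Take a properly colored hexagon whose vertices are alternately of types $\sigma$ and $\tau$, with $\sigma_i$ opposite to $\tau_i$. Join a central spin $g$ to the three $\sigma_i$, and give the face $g\sigma_j\tau_i\sigma_l$ the weight $1+\beta_i\delta(\sigma_j,\sigma_l)+\gamma_i\delta(g,\tau_i)$. The sum over $g\notin\{\sigma_1,\sigma_2,\sigma_3\}$ is
\begin{align*}
&q-3+f_1-\sum_i\gamma_i\delta(\sigma_i,\tau_i)+\sum_i\beta_i\gamma_j\gamma_l\,\delta(\sigma_j,\sigma_l)\delta(\tau_j,\tau_l)\\
&\quad+\sum_i[1+\beta_i(q-2+\gamma_j+\gamma_l)]\,\delta(\sigma_j,\sigma_l)+\sum_i\gamma_j\gamma_l\,\delta(\tau_j,\tau_l)\\
&\quad+\Gamma\,\delta(\sigma_1,\sigma_2,\sigma_3)+f_3\,\delta(\tau_1,\tau_2,\tau_3),
\end{align*}
where $\Gamma=(q-1)(e_2+e_3)+e_1-1+\sum_i\gamma_i\beta_j\beta_l$. The coefficients on the second line agree by (\ref{y3}). Subtracting (\ref{y2}) and all six equations (\ref{y3}), (\ref{y4}) from (\ref{y1}) gives $(q-3)(f_3-\Gamma)=0$. The sum is therefore invariant under the half-turn $\sigma_i\leftrightarrow\tau_i$.

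This is the Yang--Baxter equation: face 3 passes through a column formed by faces 1 and 2 and exchanges them. As a matrix in $(g,\tau_3)$, face 3 has eigenvalues among $\gamma_3$, $\gamma_3+q-2$ and $\gamma_3+(q-1)(1+\beta_3)$, so it is generically invertible. Insert it together with its inverse in a double row and carry it around the cylinder. This shows that $\T[\beta_1,\gamma_1]$ commutes with $\T[\gamma_2,\beta_2]$. The conic is symmetric, so the lemma follows by continuity.
\epf

\begin{lemma}
For all $\beta$ and $\gamma$, $\ \T[\beta,\gamma]\one=\T[\gamma,\beta]\one$.
\end{lemma}

\pf We have $(\T[\beta,\gamma]\one)(\tau)=\tr\prod_iM^{\beta\gamma}_{\tau_i\tau_{i+1}}$, where for $\sigma\ne\tau$ and $\sigma'\ne\tau'$
\[
M^{\beta\gamma}_{\tau\tau'}(\sigma,\sigma')=[1-\delta(\sigma,\sigma')]\,[1+\beta\delta(\sigma,\tau')+\gamma\delta(\sigma',\tau)].
\]
Put $h=1+(q-1)\gamma$. The column sums of $M^{\beta\gamma}$ are $q-2+\beta+h\delta(\sigma',\tau)$, and the row sums of $M^{\gamma\beta}$ are $q-2+\beta+h\delta(\sigma,\tau')$. Also
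\[
M^{\beta\gamma}-M^{\gamma\beta}=(\beta-\gamma)[\delta(\sigma,\tau')-\delta(\sigma',\tau)].
\]
Hence $B_\tau M^{\beta\gamma}_{\tau\tau'}=M^{\gamma\beta}_{\tau\tau'}B_{\tau'}$, where $B_\tau(\sigma,\sigma')=\beta-\gamma+h\delta(\sigma,\sigma')$ on the colors other than $\tau$. The matrices $B_\tau$ are generically invertible, so the two traces agree.
\epf

\section{Commuting Transfer Matrices on the Critical Curve}\label{seccrit}

In this section $q$ and $v$ are independent. Put $\T(s)=\D(a,b)\HH$ with $a=s$ and $b=(q-vs)/(v+s+vs)$, so that $(a,b,v)$ is critical. On the critical curve $\T(v)=\T$. On $\U_0$, both the adjoint and conjugation by $\R$ exchange $a$ and $b$.

\begin{lemma}
The family $\T(s)$ satisfies (P1).
\end{lemma}

\pf We use the star--triangle relation: a triangle with critical couplings $v_1,v_2,v_3$ equals $v_1v_2v_3/q^2$ times a star in which the leg opposite to $v_i$ has coupling $q/v_i$. It gives
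\begin{equation}\label{st}
\D(a,b)\HH=(abv/q^2)^L\,{\mathsf V}\,\D(q/b,q/a),
\end{equation}
where ${\mathsf V}$ is a layer of vertical edges with coupling $q/v$. Since
\[
\D(x,y)\one=\prod_i[q+x+y+xy\,\delta(\tau_{i-1},\tau_i)]
\]
is symmetric in $x$ and $y$, we obtain $\T(s)\one=\T(s)^*\one$.

Let $(a',b',v)$ be a second critical triple. Substitution of $b$ and $b'$ shows that
\[
c:=\frac{q(a'-a)}{q+qa+aa'}=\frac{q(b-b')}{q+qb'+bb'} .
\]
This says that $(c,a,q/a')$ and $(c,q/b,b')$ are both critical. In the double layer $\D(q/b',q/a')\D(a,b)$, insert a vertical edge $c$ across one face, together with the parallel edge $-c/(1+c)$ that cancels it. A triangle--star move followed by a star--triangle move advances the edge $c$ by one column. After a full turn we find
\[
\D(q/b',q/a')\,\D(a,b)=\Bigl(\frac{ab}{a'b'}\Bigr)^L\D(q/b,q/a)\,\D(a',b').
\]
By (\ref{st}), this gives $\T(a')\T(a)=\T(a)\T(a')$.
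\epf

\section{Reflection Symmetry at $q=4$}\label{secfour}

\subsection{Spin chains}

Let $N=2$ or $3$, and let $P_{ij}$ permute two factors of $\C^N\otimes(\C^N)^{\otimes n}$, labelled $0,1,\dots,n$. For $z\in\C^n$ put $W(u)=\prod_j(u-z_j)$ and
\begin{equation}
\begin{aligned}
\theta(u)&=\tr_0\,(u-z_n+P_{0n})\cdots(u-z_1+P_{01}),\\
\tilde\theta(u)&=(-1)^n\tr_0\,(z_1-u-1+P_{01})\cdots(z_n-u-1+P_{0n}).
\end{aligned}
\end{equation}
For $N=2$ one has $\tilde\theta=\theta$. For $N=3$, $\tilde\theta$ is the transfer matrix with auxiliary space $\Lambda^2\C^3$. The coefficients of $\theta$ and $\tilde\theta$ generate the commutative Bethe algebra $\mathfrak B(z)$. It acts on the irreducible $S_n$-module $M_\mu$ for each partition $\mu$ of $n$ with at most $N$ parts. Put
\[
\check R_j(x)=\frac{1-xP_{j,j+1}}{1-x},\qquad\text{so that}\quad \check R_j(x)\check R_j(-x)=1 .
\]
If $z'$ is $z$ with $z_j$ and $z_{j+1}$ interchanged, the exchange matrix $\check R_j(z_j-z_{j+1})$ intertwines the transfer matrices at $z'$ with those at $z$.

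Let $\Omega$ be the set of $N$-dimensional spaces $p$ of polynomials having a monic basis $F_1(x),\dots,F_N(x)$ with $\deg F_i=\mu_i+N-i$. We fix the basis by omitting from $F_i$ the leading monomials of the other $F_j$. The $n$ remaining coefficients are coordinates on $\Omega$. Write $[x_1,\dots,x_N]$ for $\det(F_i(x_j))$, divided by the constant that makes $W$ monic in the formulas
\begin{equation}\label{dets}
\begin{array}{llll}
N=2: & W=[u+\frac12,u-\frac12], & \theta=[u+\frac32,u-\frac12], &\\[1mm]
N=3: & W=[u+1,u,u-1], & \theta=[u+2,u,u-1], & \tilde\theta=[u+2,u+1,u-1].
\end{array}
\end{equation}
The map $p\mapsto W$ is the discrete Wronski map.

\begin{theorem}[Mukhin, Tarasov and Varchenko]\label{mtv}
\mbox{}
\begin{itemize}
\item[(a)] The discrete Wronski map is finite. The coefficients of the determinants (\ref{dets}) generate $\C[\Omega]$, and (\ref{dets}) defines an action of $\C[\Omega]$ on $M_\mu$ by matrices polynomial in $z$.
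\item[(b)] Up to scale there is a unique nonzero $M_\mu$-valued polynomial $\varphi_\mu$ of lowest degree with $\varphi_\mu(z)=\check R_j(z_j-z_{j+1})\varphi_\mu(z')$ for all $j$. Its degree is $\sum_i(i-1)\mu_i$. If no difference $z_i-z_j$ equals $1$, then $M_\mu$ is the regular representation of the algebra of the scheme-theoretic fiber over $W$, with generator $\varphi_\mu(z)$.
\item[(c)] The ordinary Wronski map on $\Omega$ is finite, and its fibers over polynomials with distinct real roots are reduced.
\end{itemize}
\end{theorem}

For (a) and (b) see \cite[Proposition 3.5 and Section 6]{mtv}, and for (c) see \cite{mtv2}.

The space $p$ consists of the polynomial solutions of a difference equation of order $N$ whose coefficients are the determinants (\ref{dets}) and $W(u+1)$. Hence the eigenvalues of $\theta$ and $\tilde\theta$ determine both $p$ and $\mu$. In particular, when $W(-u)=(-1)^nW(u)$, the space $p$ is invariant under $x\mapsto-x$ if and only if
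\begin{equation}\label{sym}
\tilde\theta(u)=(-1)^n\theta(-1-u)
\end{equation}
at $p$. We then call $p$ \emph{symmetric}. Let $\varpi$ reverse the order of the $n$ sites. If $z_{n+1-j}=-z_j$ for all $j$, the definitions give
\begin{equation}\label{rev}
\varpi\,\theta(u)\,\varpi=(-1)^n\tilde\theta(-1-u).
\end{equation}

\subsection{The four-state model}

We use the following data:
\[
\begin{array}{lllll}
\text{chromatic case:} & N=3, & n=L, & z=0, & \mu_1\equiv\mu_2\equiv\mu_3\equiv L \pmod 2;\\
\text{critical case:} & N=2, & n=2L, & z=(\frac16,-\frac16,\dots,\frac16,-\frac16), & \mu=(L,L).
\end{array}
\]
Let $\e_1,\e_2,\e_3$ be the imaginary quaternion units, and let $\epsilon\in\C^2\otimes\C^2$ be the antisymmetric tensor.

\begin{lemma}\label{dict}
At the positive point $q=4$ there is an isomorphism $\U\cong\bigoplus_\mu M_\mu$, with each admissible $\mu$ occurring once, under which translation is the cyclic shift by $n/L$ sites and $\R=(-1)^L\varpi$. The algebra $\A$ contains the restriction of $\mathfrak B(z)$ to $\U_0$. The vector $\one$ is proportional to the tensor $\re(\e_{\alpha_1}\cdots\e_{\alpha_L})$ in the chromatic case, and to $\epsilon^{\otimes L}$ in the critical case.
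\end{lemma}

\pf \emph{Chromatic case.} Identify the colors with the Klein four-group $\{0,1,2,3\}$, and label each edge by the sum of the colors at its ends. A function $f\in\U$ depends only on the nonzero labels $\alpha_i=\sigma_i+\sigma_{i+1}$. Send it to the tensor
\[
\re(\e_{\alpha_1}\cdots\e_{\alpha_L})\,f(\alpha).
\]
The prefactor is $\pm1$ if $\sum\alpha_i=0$, and is zero otherwise. It is invariant under cyclic shifts, and reversal multiplies it by $(-1)^L$.

Multiplying $f$ by $\delta(\sigma_i,\sigma_j)$ replaces $\e_{\alpha_i}\cdots\e_{\alpha_{j-1}}$ by its real part. For a non-crossing partition the intervals between consecutive points of blocks are nested or disjoint. Hence the image of $\delta_{\cal P}$ is invariant under the automorphism group $SO(3)$ of the quaternions. The map is injective and the $SO(3)$-invariants have dimension $t_{L,0}-t_{L,1}=r_L$, so it is onto the invariants. These form the stated sum of modules $M_\mu$, by Schur--Weyl duality and the classical branching rule from $GL_3$ to $SO(3)$ \cite{gw}.

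At $q=4$ we have $\T(s)=\T[-1,s]$. Let a face have bottom and top labels $\alpha,\alpha'$ and left and right labels $\kappa,\kappa'$. Attach to it the sign defined by $\e_\alpha\e_{\kappa'}=\pm\e_\kappa\e_{\alpha'}$. The product of these signs along a layer is the product of the prefactors of its two rows. The four labels sum to zero, so they are equal in pairs. The signed weight (\ref{face}) is
\[
\begin{array}{ll}
s\ \text{ if all labels agree}, & 1+s\ \text{ if }\alpha=\kappa\ne\alpha'=\kappa',\\
-1\ \text{ if }\alpha=\alpha'\ne\kappa=\kappa',\qquad & 0\ \text{ if }\alpha=\kappa'\ne\alpha'=\kappa .
\end{array}
\]
This is the matrix $(1+s)P_{0i}-1$. Thus $\T(s)$ and $\R\T(s)\R$ are, in some order, multiples of $\theta(u)$ and $\varpi\theta(u)\varpi$ with $u=-1/(1+s)$. By (\ref{rev}) they generate $\mathfrak B(0)$.

\emph{Critical case.} Here $v=1$. We use the loop representation \cite{bkw} with loop weight $\sqrt q=-2$, in which vertex $i$ lies between strands $2i-1$ and $2i$. It sends $\delta_{\cal P}$ to $(-2)^{|{\cal P}|}$ times the product of the tensors $\epsilon$ along the arcs bounding the blocks of ${\cal P}$. These products form a basis of the $SL_2$-invariants $M_{(L,L)}$. Reversal changes the sign of each of the $L$ factors.

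The Temperley--Lieb generators act as $P_{j,j+1}-1$. An occupied edge of coupling $a$ has weight $-a/2$ relative to a vacant one. Hence $\HH=\prod_i\check R_{2i}(\frac13)$, which intertwines $\theta$ at $z$ with $\theta$ at $-z$.

The layer $\D(a,b)$ is a closed line crossing all the strands. Since $u+P=P[(1+u)+u(P-1)]$, this layer is, up to a scalar and a shift by one strand,
\[
\tr_0\,(u_n+P_{0n})\cdots(u_1+P_{01}),\qquad u_{2i-1}=-\frac b{2+b},\quad u_{2i}=-\frac2{2+a}.
\]
The condition $2ab+a+b=4$ gives $u_{2i-1}-u_{2i}=\frac13$, so $u_j=u+z_j$, where $u$ is a nonconstant function of $s$. Therefore $\T(s)$ is a multiple of $X\theta(u)$, with $X$ invertible and independent of $s$. The leading coefficient in $u$ shows that $X\in\A$. Hence $\theta(u)\in\A$.
\epf

\begin{lemma}
Property (P2) holds.
\end{lemma}

\pf The map $f(z)\mapsto\varpi f(-z_n,\dots,-z_1)$ preserves degrees and the exchange relations of Theorem~\ref{mtv}(b). It therefore multiplies $\varphi_\mu$ by a constant. The leading homogeneous part of $\varphi_\mu$ is invariant under simultaneous permutation of sites and variables, because $\check R_j(x)\to P_{j,j+1}$ as $x\to\infty$. So the constant is $(-1)^{\deg\varphi_\mu}=(-1)^{\mu_2}=(-1)^L$.

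Our values of $z$ satisfy $z_{n+1-j}=-z_j$, and no difference $z_i-z_j$ equals $1$. Thus $\varphi_\mu(z)$ is fixed by $\R$ and generates $M_\mu$. Different $\mu$ have disjoint spectra, so $\sum_\mu\varphi_\mu(z)$ generates $\U$. Its average over translations lies in $\U_+$ and generates $\U_0$.
\epf

\begin{lemma}
The number $\nu_L$ is given by (\ref{nu}).
\end{lemma}

\pf The critical case is the count in \cite[Theorem 2.1]{cjss}. In the chromatic case we use characters, as in \cite{westbury}. A permutation with cycle lengths $l_i$ has trace on the $SO(3)$-invariants equal to the constant term of
\[
(1-x)\prod_i(x^{l_i}+1+x^{-l_i}).
\]
For the cycle types $2^k$, $2^{k-1}1^2$ and $2^k1$ this equals $t_{k,0}$, $t_{k-1,0}$ and $-t_{k,1}$. The number $\nu_L$ is the average of the traces on $\U$ of the $L$ reflections. Including the sign $(-1)^L$ of Lemma~\ref{dict} gives (\ref{nu}).
\epf

Averaging over rotations instead gives, in the chromatic case,
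\begin{equation}\label{rot}
\dim\U_0=\frac1L\Bigl[r_L+\sum_{d|L,\ d<L}\phi(L/d)\,t_{d,0}\Bigr],
\end{equation}
where $\phi$ is Euler's function. This is the count proposed in \cite[Conjecture 2.1]{cjss}. It also follows from Pechenik's cyclic sieving theorem \cite{pechenik}.

\section{Amplitudes}\label{secamp}

It remains to prove (P3). We do this by computing the amplitudes for an inhomogeneous chain. Let $k=\lfloor n/2\rfloor$ and $z=(y_1,-y_1,\dots,y_k,-y_k)$, followed by $0$ if $n$ is odd. For $N=2$ put $K(y)=\epsilon$ and $\psi(y)=\epsilon^{\otimes k}$. For $N=3$ put
\[
K_{\alpha\alpha'}(y)=\e_\alpha\e_{\alpha'}+2y\,\delta_{\alpha\alpha'},\qquad
\psi(y)=\re\,[K(y_1)\otimes\cdots\otimes K(y_k)],
\]
with a last factor $\e=(\e_\alpha)$ if $n$ is odd. The quaternion entries are multiplied in the order written. By Lemma~\ref{dict}, $\one$ is proportional to $\psi(y)$ at $y_i=0$ in the chromatic case and at $y_i=\frac16$ in the critical case.

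\subsection{The boundary state}

Relations of the following kind are standard for integrable matrix product states \cite{ppv}.

\begin{lemma}
The following identities hold, the second for $N=3$:
\begin{gather}
\check R_1(2y)K(-y)=\frac{1+2y}{1-2y}\,K(y),\label{k1}\\
\check R_1(y)\;\e\otimes K(y)=\check R_2(y)\;K(y)\otimes\e,\label{k2}\\
\check R_3(y-y')\check R_2(y+y')\,K(y)\otimes K(y')=\check R_1(y-y')\check R_2(y+y')\,K(y')\otimes K(y).\label{k3}
\end{gather}
\end{lemma}

\pf For (\ref{k1}), separate the symmetric and antisymmetric parts of $K$. For $N=2$, (\ref{k3}) holds because $P_{12}=P_{34}$ on $M_{(2,2)}$.

For $N=3$, the two sides of (\ref{k2}) and of (\ref{k3}) are mirror images, under reversal of the sites and of the quaternion factors. Expand the left sides using $\e_{\alpha'}\e_\alpha=-\e_\alpha\e_{\alpha'}-2\delta_{\alpha\alpha'}$, and omit the common denominators. Let $\Delta_{ij}$ be $2\delta_{\alpha_i\alpha_j}$ times the ordered product of the units at the other sites. The only terms that are not separately mirror symmetric are $y(\Delta_{12}+\Delta_{23})$ in (\ref{k2}), and
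\[
y(1+y-y')(\Delta_{12}+\Delta_{34})-y(y+y')(\Delta_{13}+\Delta_{24})
\]
in (\ref{k3}). Both combinations are mirror symmetric.
\epf

Fix an admissible $\mu$ and replace $\psi$ by its component in $M_\mu$. This component is not identically zero. Indeed, for $N=3$ a top-degree coefficient of $\psi$ is a product of Kronecker deltas, times one Levi-Civita tensor if $n$ is odd, and its permutations span all the invariants \cite{gw}.

Put $\ell(y)=\psi(-y)^{\rm T}$. Replacing $y$ by $-y$ turns each exchange matrix into its inverse transpose, so $\ell$ satisfies the relations dual to (\ref{k1})--(\ref{k3}). If $p$ is a simple point of the fiber over $W$, with spectral projector $\Pi_p$, define
\[
c(p)=\ell\,\Pi_p\,\psi .
\]
By (\ref{k1}) and (\ref{k3}), $c(p)$ is unchanged by permutations and sign changes of the $y_i$.

For imaginary $y$ we have $\ell=\psi^\dagger$ and $\theta(u)^\dagger=(-1)^n\tilde\theta(-1-\bar u)$. The Bethe algebra then consists of normal operators. By Theorem~\ref{mtv}(b) the fiber is reduced, and
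\begin{equation}\label{bound}
c(p)\ge0,\qquad \sum_pc(p)=\|\psi\|^2\qquad(y\text{ imaginary}).
\end{equation}

Give the coefficient of $x^{\deg F_i-h}$ in $F_i$ the weight $h$. These weights are the hook lengths of $\mu$, and for our partitions exactly $k$ of them are even. Denote the coordinates of even weight by $\xi$ and those of odd weight by $\eta$. The symmetric points are those with $\eta=0$.

\begin{lemma}\label{kill}
Every coordinate $\eta_j$ satisfies $\eta_j\psi=0$ and $\ell\eta_j=0$.
\end{lemma}

\pf From the definition of $\theta$ we have $\theta(z_j)=W(z_j+1)S_j$, where $S_j$ carries site $j$ once around the ring by exchange matrices. The product $S_{2i-1}S_{2i}$ carries the $i$-th pair around the ring. It fixes $\psi$, by (\ref{k2}), (\ref{k3}) and the cyclic invariance of the real part. For odd $n$ we likewise have $S_n\psi=\psi$. Hence, for all $j$,
\[
\theta(z_j)\theta(-z_j)\psi=W(1+z_j)W(1-z_j)\psi .
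\]
The three-term Pl\"ucker relation for (\ref{dets}), together with $W(z_j)=0$, gives
\[
\theta(z_j)\tilde\theta(z_j-1)=W(z_j+1)W(z_j-1).
\]
For generic $y$, the polynomial $[\tilde\theta(u)-(-1)^n\theta(-1-u)]\psi$ therefore vanishes at the $n$ distinct points $u=z_j-1$. Its degree is less than $n$, so it is zero. By (\ref{sym}), for generic imaginary $y$ the vector $\psi$ and the covector $\ell=\psi^\dagger$ have components only at symmetric $p$. The identities claimed are polynomial in $y$, so they always hold.
\epf

\subsection{Formula for the amplitudes}

Write $W=u^n+\sum_jw_ju^{n-j}$, with $w_j\in\C[\Omega]$. The involution $\eta\mapsto-\eta$ multiplies $w_j$ by $(-1)^j$. At $\eta=0$ the Jacobian of the Wronski map is therefore, up to sign, the product of
\[
J_{\rm e}=\det\frac{\partial w_{\rm even}}{\partial\xi}\qquad\text{and}\qquad J_{\rm o}=\det\frac{\partial w_{\rm odd}}{\partial\eta}.
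\]
At a symmetric point each $F_i$ is even or odd. For $N=2$ call them $F_{\rm e}$ and $F_{\rm o}$, and put $Y(x)=F_{\rm o}(x-\frac12)$. For $N=3$, $F_1$ and $F_3$ have the same parity and $F_2$ has the other, and we put $Y(x)=F_1(x)F_3(\frac12)-F_1(\frac12)F_3(x)$.

The next theorem is a counterpart, in the coefficients of the $F_i$, of the Bethe-root formulas in \cite{brock,dlkm,gombor}.

\begin{theorem}\label{amp}
At every simple symmetric point, $c(p)=\rho\,J_{\rm o}/J_{\rm e}$, where up to a nonzero constant depending only on $\mu$,
\[
\rho=\begin{cases}Y(\frac32)\,F_2(1)^2 & \text{if $N=3$ and $n$ is even},\\[1mm] Y(\frac32) & \text{otherwise}.\end{cases}
\]
\end{theorem}

\pf Define $\rho=cJ_{\rm e}/J_{\rm o}$ for generic $y$. We show that $\rho$ is a polynomial in $\xi$, bound its degree, and find enough factors to attain the bound.

\emph{Step 1: $\rho$ is a polynomial.} Let $C$ be the local ring of $\C[y]$ along an irreducible hypersurface. Let $A$ be the quotient of $C[\xi,\eta]$ by the $n$ Wronski equations, and put $\bar A=A/(\eta)$. By Theorem~\ref{mtv}(a), both are complete intersections finite over $C$.

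The module $M_\mu\otimes C$ is free of rank one over $A$. If the hypersurface is not of the form $z_i-z_j=1$, this follows from Theorem~\ref{mtv}(b), with generator $\varphi=\varphi_\mu(z)$. Otherwise the $z_j$ are distinct at a generic point of it. Near such a point the variety of pairs $(p,z)\in\Omega\times\C^n$ satisfying the Wronski equations is \'etale over $\Omega$, hence smooth. The module $M_\mu\otimes\C[z]$ is free over $\C[z]$, so it is maximal Cohen--Macaulay on this variety. It is therefore locally free there, by the Auslander--Buchsbaum formula \cite{bh}. Its rank is one by Theorem~\ref{mtv}(b). Since $A$ is semilocal, we again obtain a free generator $\varphi$.

Write $w_{\rm odd}=\Lambda\eta$ with a square polynomial matrix $\Lambda$, so that $\det\Lambda=J_{\rm o}$ at $\eta=0$. We use two standard facts about complete intersections.
\begin{itemize}
\item[(i)] In $A$, the ideals $(\eta)$ and $(\det\Lambda)$ are each the annihilator of the other. The same holds modulo the maximal ideal of $C$ \cite[Section 2.3]{bh}.
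\item[(ii)] Every $C$-linear map $\bar A\to C$ has the form $X\mapsto\sum_pg(p)X(p)/J_{\rm e}(p)$ for a unique $g\in\bar A$. The sum is over the symmetric points of a generic fiber \cite{scheja}.
\end{itemize}
By Lemma~\ref{kill} and (i), $\psi=g'\det\Lambda\cdot\varphi$ for a unique $g'\in\bar A$. By Lemma~\ref{kill} and (ii), the map $X\mapsto\ell X\varphi$ is represented by some $g\in\bar A$. Thus $\ell X\psi=\sum_pX\,gg'J_{\rm o}/J_{\rm e}$, and so
\begin{equation}\label{gg}
\rho=gg'\in\bar A .
\end{equation}
The ring $\C[\xi]$ is free over the symmetric polynomials in the $y_i^2$. The coordinates of $\rho$ in a basis lie in every ring $C$, so they are polynomials in $y$. They are also invariant under permutations and sign changes. Hence $\rho\in\C[\xi]$.

\emph{Step 2: the degree.} The terms of top weight in the $w_j$ form the ordinary Wronski map. Let $y^0$ be imaginary with the $z_j$ distinct, and let $p^0$ be a symmetric point over $y^0$ for the ordinary map. Such points are Zariski dense among the symmetric points, since that map is finite. By Theorem~\ref{mtv}(c) and homogeneity, the top-weight parts of $J_{\rm e}$ and $J_{\rm o}$ are nonzero at $p^0$.

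By the implicit function theorem there are symmetric points over $y=ty^0$ which, after rescaling by the weights, tend to $p^0$ as $t\to\infty$. Along them $c=O(t^{2\deg\psi})$, by (\ref{bound}). Hence the weighted degree satisfies
\[
\deg\rho\le2\deg\psi+\deg J_{\rm e}-\deg J_{\rm o}=2\deg\psi+\sum_{j=1}^n(-1)^jj-\sum_h(-1)^hh,
\]
where $h$ runs over the hook lengths. The three cases are as follows.
\[
\begin{array}{l|cccc}
 & \deg\psi\le & \sum(-1)^jj & \sum(-1)^hh & \deg\rho\le\\ \hline
N=2 & 0 & L & L\bmod2 & 2\lfloor L/2\rfloor\\
N=3,\ n=2k & k & k & k-\mu_2 & 2k+\mu_2\\
N=3,\ n=2k+1 & k-1 & -k-1 & \mu_2-k-2 & 2k-1-\mu_2
\end{array}
\]

\emph{Step 3: the factor $Y(\frac32)$.} At $y_1=\frac12$ the tensor $K(y_1)$ is antisymmetric. The product defining $\theta(\frac12)$ ends in $(1+P_{02})P_{01}=P_{01}(1+P_{12})$, so $\theta(\frac12)\psi=0$. By (i), $\theta(\frac12)g'$ is divisible by $y_1-\frac12$. By (\ref{gg}) and symmetry, $\theta(\frac12)\rho$ is divisible in $\C[\xi]$ by $W(\frac12)\propto\prod_i(\frac14-y_i^2)$.

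At $\eta=0$, (\ref{dets}) gives
\[
W(\tfrac12)=f\,Y(\tfrac32),\qquad \theta(\tfrac12)=f\,Y(\tfrac52),
\]
where $f$ is a nonzero multiple of $F_{\rm e}(0)$ for $N=2$ and of $F_2(\frac12)$ for $N=3$.

The polynomials $Y(\frac32)$ and $Y(\frac52)$ are coprime. For $N=2$, a common zero requires $F_{\rm o}(1)=F_{\rm o}(2)=0$. For $N=3$ it requires either $F_1(\frac12)=F_3(\frac12)=0$, or that a nonzero combination of $F_1$ and $F_3$ vanish at $\frac12$, $\frac32$ and $\frac52$. Each of these conditions is impossible or has codimension at least two.

Therefore $Y(\frac32)$ divides $\rho$. Its degree is $2k-\deg f$, which in the three cases of the table equals $2\lfloor L/2\rfloor$, $2k-\mu_2$ and $2k-1-\mu_2$. This attains the bound in the first and third cases.

\emph{Step 4: the factor $F_2(1)^2$.} Let $N=3$ and $n$ be even, and put $\Theta=\theta(0)-W(1)$. At $y_1=0$ we have $K(0)=\e\otimes\e$, so (\ref{k2}) gives $S_2\psi=\psi$ and $\ell S_2=\ell$. That is, $\Theta\psi=0$ and $\ell\Theta=0$. By (i) and (ii), both $\Theta g'$ and $\Theta g$ are divisible by $y_1$.

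Here $\varphi=\varphi_\mu(z)$. By (\ref{k1}) and the exchange relation for $\varphi_\mu$, the substitution $y_1\to-y_1$ multiplies $g'$ by $(1+2y_1)/(1-2y_1)$ and $g$ by its inverse. These factors equal $1$ at $y_1=0$, so $\Theta g'$ and $\Theta g$ are divisible by $y_1^2$. By symmetry, $W(0)^2=\prod_iy_i^4$ divides $\Theta^2\rho$.

The polynomials $F_1$ and $F_3$ are even, so $F_2(1)$ divides both $W(0)=[1,0,-1]$ and
\begin{equation}\label{mom}
\theta(0)+W(1)=[2,0,-1]-[2,0,1].
\end{equation}
Now $W(0)$ and $W(1)$ are coprime in $\C[\xi]$, because the Wronski map is finite. Hence $F_2(1)$ is coprime to $\Theta$, and $F_2(1)^2$ divides $\rho$. This factor has degree $2\mu_2$ and shares no variable with $Y(\frac32)$, so the bound is attained in the second case as well.

The remaining factor of $\rho$ is a constant, and it is nonzero by (\ref{bound}). The formula extends to every simple symmetric point by continuity.
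\epf

\begin{corollary}
Property (P3) holds.
\end{corollary}

\pf Take $y_i=0$ in the chromatic case and $y_i=\frac16$ in the critical case. Translation commutes with $\mathfrak B(z)$, which has a cyclic vector in $\U$, so it belongs to that algebra. Having finite order, it is scalar on each generalized eigenspace. Thus $\U_0$ is a sum of generalized eigenspaces. On $\U_0$ the algebra is diagonalizable, by Lemma~\ref{dict} and (P1). Hence every joint eigenvector in $\U_0$ corresponds to a simple point $p$ of a fiber.

If the eigenvector is fixed by $\R$, then $p$ is symmetric by (\ref{sym}) and (\ref{rev}). Since $p$ is simple, $J_{\rm e}J_{\rm o}\ne0$. Also $Y(\frac32)\ne0$, because it divides $W(\frac12)\ne0$. In the chromatic case $\theta(0)$ is a translation and $W(1)=1$. For even $L$ the left side of (\ref{mom}) therefore equals $2$, and $F_2(1)\ne0$. Theorem~\ref{amp} gives $c(p)\ne0$, so $\Pi_p\one\ne0$.
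\epf

This completes the proof of Theorem~\ref{main}.

\begin{table}[ht]
\centering
\begin{tabular}{r|rrr|rrr}
\hline\hline
 & \multicolumn{3}{c|}{$v=-1$} & \multicolumn{3}{c}{$q=v^3+3v^2$}\\
$L$ & $\dim\U_0$ & $\dim\U_+$ & $\nu_L$ & $\dim\U_0$ & $\dim\U_+$ & $\nu_L$\\
\hline
6 & 5 & 5 & 5 & 28 & 24 & 20\\
7 & 6 & 6 & 6 & 63 & 49 & 35\\
8 & 15 & 14 & 13 & 190 & 130 & 70\\
9 & 28 & 22 & 16 & 546 & 336 & 126\\
10 & 67 & 51 & 35 & 1708 & 980 & 252\\
11 & 145 & 95 & 45 & 5346 & 2904 & 462\\
12 & 368 & 232 & 96 & 17428 & 9176 & 924\\
16 & 14290 & 7520 & 750 & 2210670 & 1111770 & 12870\\
20 & 670142 & 338094 & 6046 & 328215300 & 164200028 & 184756\\
\hline\hline
\end{tabular}
\caption{\label{tab}Bounds on the number of terms in (\ref{form}). The columns $\dim\U_0$ and $\dim\U_+$ are the counts studied in \cite{cjss}, and $\nu_L$ is the degree of $Q_2$. The entries are values of (\ref{nu}), (\ref{rot}) and the formulas in \cite[Section 2]{cjss}.}
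\end{table}

\end{document}
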